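\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\Fq{{\mathbf F}_q}
\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\BP{\mathbf P}
\newcommand\BA{\mathbf A}
\newcommand\Bla{\boldsymbol\lambda}
\newcommand\Bet{\boldsymbol\eta}
\newcommand\CA{\mathcal A}
\newcommand\CL{\mathcal L}
\newcommand\CO{\mathcal O}
\newcommand\CP{\mathcal P}
\newcommand\CX{\mathcal X}
\newcommand\CZ{\mathcal Z}
\newcommand\Fp{\mathfrak p}
\newcommand\Fo{\mathfrak o}
\newcommand\FQ{\mathfrak q}
\newcommand\Fn{\mathfrak n}
\newcommand\gl{\mathfrak{gl}}
\newcommand\vf{\varphi}
\newcommand\ve{\varepsilon}
\newcommand\iv{^{-1}}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\nil{_{\operatorname{nil}}}
\newcommand\IC{\operatorname{IC}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\ch{\operatorname{ch}}
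\newcommand\Exp{\operatorname{Exp}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\vol{\operatorname{vol}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.}\ }
\newcommand\named[1]{\par\medskip\noindent\refstepcounter{thm}\textbf{#1 \thethm.}\ }

\begin{document}
\title{Exotic symmetric space over a local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a finite field, the Green functions of the exotic symmetric space are
governed by Kostka polynomials indexed by double partitions. We study the same
space over a local field. Over $\Fq((\pi))$, $q$ odd, we prove that every
nilpotent orbital integral converges, and we compute its value on every Green
function. The answer is obtained from the formula for intersection cohomology by
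replacing two Schur functions by two Macdonald polynomials with parameters
$(q,q^2)$. It yields a Siegel mass formula for each nilpotent orbit on an
arbitrary curve. We also express the regular semisimple orbital integrals by zeta
integrals for $GL_n$ at $s=2$, and give a formula for all the Shalika germs.
\end{abstract}
\maketitle

\begin{center}{\sc Introduction}\end{center}
\medskip

Let $V$ be a symplectic space of dimension $2n$ over $\Fq$, $q$ odd. Put
$H=Sp(V)$, and let $\Fp\simeq\gl_{2n}/\mathfrak{sp}_{2n}$ be the space of
self-adjoint endomorphisms of $V$. The $H$-module $\CX=\Fp\times V$ is the linear
form of the exotic symmetric space of Shoji and Sorlin [SS1], [SS2]. The pairs
$(x,v)$ with $x$ nilpotent form Kato's exotic nilpotent cone $\CX\nil$ [Ka], whose
orbits $\CO_{\Bla}$ are indexed by the double partitions $\Bla=(\mu;\nu)$ of $n$.
Let $I_{\Bla}$ be $q^{a(\Bla)}$ times the trace function of
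$\IC(\ol\CO_{\Bla},\Ql)$, where $2a(\Bla)$ is the codimension of $\CO_{\Bla}$ in
$\CX\nil$. The conjecture of Achar and Henderson [AH], proved by Kato and in [SS2],
gives
\begin{equation*}
I_{\Bla}(z)=\wt K_{\Bla,\Bet}(q)\qquad (z\in\CO_{\Bet}(\Fq)),
\end{equation*}
where $\wt K_{\Bla,\Bet}$ is Shoji's modified Kostka polynomial [S].

The purpose of this paper is to carry this theory to the local field
$F=\Fq((\pi))$. Each orbit $\CO_{\Bla}(F)$ has an invariant measure. Restrict it
to the integral points of $\CX$ and push it forward to $\CX\nil(\Fq)$. We obtain a
function $\Phi_{\Bla}$, possibly infinite, which we normalize to be $1$ on
$\CO_{\Bla}(\Fq)$. To know $\Phi_{\Bla}$ is to know the orbital integrals of all
the Green functions. Our main result (Theorem 4.2) is that $\Phi_{\Bla}$ is finite,
and that
\begin{equation*}
\tag{*}
\Phi_{(\mu;\nu)}=q^{-a(\mu;\nu)}\sum_{\alpha,\beta}
   k_{\mu\alpha}k_{\nu\beta}\,I_{(\alpha;\beta)},
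\qquad\text{where}\quad P_\mu(X;q,q^2)=\sum_\alpha k_{\mu\alpha}s_\alpha .
\end{equation*}
Here $P_\mu$ is the Macdonald polynomial. It follows that the volume of the set of
integral points of any nilpotent orbit is a product over hooks. It also follows
that on any curve, the mass of the symplectic bundles with a section of $\CX$ of
generic type $\Bla$ is a product of $n$ zeta values (Corollaries 4.3 and 4.4).
The same Macdonald polynomials occur in a quite different way in the spherical
functions of the finite symmetric space $GL_{2n}(\Fq)/Sp_{2n}(\Fq)$ ([BKS], [He]).

The proof has the same shape as the proof in [SS2]: a unitriangular matrix is
determined by orthogonality relations. The relations needed for (*) are of a global
nature. We count symplectic bundles on $\BP^1$ with a nilpotent section of $\CX$
and with isotropic flags at two points. This is done once by splitting the bundles,
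and once by Tamagawa measures as in Weil [We]. The idea of recognizing Macdonald
polynomials from a count on $\BP^1$ with two marked points is due to Mellit [Me],
who treats $\gl_n$ and obtains the second parameter from the degree of a bundle.
A symplectic bundle has no degree to record. Here the sum over all bundles
converges, and the second parameter comes from the long roots of $H$.

The last two sections concern the orbits of the pairs $(x,v)$ with $x$ regular
semisimple. These are indexed by pairs of polynomials $(f_1;f_2)$. Over any
non-archimedean local field of odd residue characteristic, we reduce their orbital
integrals to the zeta integrals of Yun [Y] at $s=2$ (Theorem 5.3 and 5.4). For
instance, the integral of the unit function is the product of the values at $2$ of
the zeta functions of the orders defined by $f_1$ and $f_2$. For $\gl_n$ one meets
the point $s=1$ instead ([Y]; see [CC] for unitary groups), and the point $s=2$ is
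familiar from the symplectic periods of Jacquet and Rallis [JR]. Together with (*),
this determines all the Shalika germs of $\CX$ (Theorem 6.4). Each germ is a
product $\Gamma_\mu(f_1)\Gamma_\nu(f_2)$, where $\Gamma_\mu(f)$ is a Macdonald
coefficient of an explicit sum over fractional ideals. Germ expansions for
symmetric spaces were introduced by Rader and Rallis [RR], and the germs of $GL_n$
were described by symmetric functions by Waldspurger [Wa] and by Kivinen and
Tsai [KT].

Our results have two limitations. Since the proof of (*) uses a curve, the
statements on nilpotent orbits and on germs are proved only in equal characteristic.
Also, only the specialization $(q,q^2)$ appears, and we prove nothing about
Macdonald polynomials with independent parameters.

\par\bigskip
{\bf Contents}
\par\medskip
1. \ Green functions \par
2. \ A mass formula \par
3. \ Orthogonality relations \par
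4. \ Macdonald polynomials \par
5. \ Regular semisimple orbits \par
6. \ Shalika germs

\section{Green functions}

\para
Let $\CP_{n,2}$ be the set of pairs of partitions $\Bla=(\mu;\nu)$ with
$|\mu|+|\nu|=n$. Put $n(\mu)=\sum_i(i-1)\mu_i$ and
$a(\Bla)=2n(\mu)+2n(\nu)+|\nu|$. We label the $H$-orbits in $\CX\nil$ as in [AH]
and [SS2]. Thus $\dim\CO_{\Bla}=2n^2-2a(\Bla)$, the open orbit is
$\CO_{((n);-)}$, and the orbits $\CO_{(-;\nu)}$ are those on which $v=0$. Let
$Z_{\Bla}$ be the stabilizer in $H$ of a point $(x,v)\in\CO_{\Bla}(\Fq)$. We use
the following fact.

\par\medskip\noindent
(1.1.1) \ $Z_{\Bla}$ is smooth and connected, of dimension $n+2a(\Bla)$. Its
quotient by the unipotent radical is a product of symplectic groups.
\par\medskip

The structure of $Z_{\Bla}$ is determined in [Su]. For the smoothness, let $E^x$ be
the commutant of $x$ in $\operatorname{End}V$. The group $Z_H(x)$ is the unitary
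group of the algebra with involution $E^x$, so it is smooth since $q$ is odd. By
[SS1, Lemma 2.2] we have $(\Lie Z_H(x))v=E^xv$. Hence the orbit map
$Z_H(x)\to E^xv$ is smooth, and so is its fibre $Z_{\Bla}$.

By (1.1.1), $\CO_{\Bla}=H/Z_{\Bla}$, and $H^1(K,Z_{\Bla})$ is trivial for any field
$K\supset\Fq$. Hence $\CO_{\Bla}(K)$ is a single $H(K)$-orbit.

\para
Let $W_n=S_n\ltimes\{\pm1\}^n$, with irreducible characters $\chi^{\Bla}$. Let
$\wt\CX$ be the variety of triples $(x,v,U_\bullet)$, where
$U_1\subset\dots\subset U_n$ is an $x$-stable complete isotropic flag with
$v\in U_n$. Let $\mathcal K$ be the direct image of $\Ql$ under $\wt\CX\to\CX$. We
recall the results of [SS1] and [SS2] that we need. They are stated there on the
open set where $x$ is invertible, and are transferred to $\CX$ by adding scalars
to $x$.

Let $\CX_{\rm rs}$ be the open set where $x$ has $n$ distinct eigenvalues. For such
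$x$, the space $V$ is an orthogonal sum of $n$ eigenplanes. A point of the fibre of
$\wt\CX$ is an ordering of these planes, together with a line in each plane which
contains the corresponding component of $v$. Hence $W_n$ acts on
$\mathcal K|_{\CX_{\rm rs}}$. The group $S_n$ changes the ordering, and the $i$-th
sign change acts by $1$ on $H^0$ and by $-1$ on $H^2$ of the variety of $i$-th
lines. By [SS1, Theorem 4.2], $\mathcal K$ is a shifted semisimple perverse sheaf,
and the support of each of its summands meets $\CX_{\rm rs}$. So endomorphisms of
$\mathcal K$ are the same as endomorphisms of $\mathcal K|_{\CX_{\rm rs}}$, and
$W_n$ acts on $\mathcal K$.

By [SS2, 4.1 and Theorem 5.7], the trace function on $\CX\nil(\Fq)$ of the
multiplicity complex of $\chi^{\Bla}$ in $\mathcal K$ is the function $I_{\Bla}$ of
the Introduction. It is non-negative, is supported on $\ol\CO_{\Bla}$, and equals
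$q^{a(\Bla)}$ on $\CO_{\Bla}$. We have $I_{((n);-)}=1$. The $I_{\Bla}$ form a basis
of the space of invariant functions on $\CX\nil(\Fq)$. We define the Green
functions by $Q_w=\sum_{\Bla}\chi^{\Bla}(w)I_{\Bla}$, which agrees with [SS2] up to
a sign depending only on $n$. By [SS2, Proposition 5.5],
\begin{equation*}
\tag{1.2.1}
|H(\Fq)|\iv\sum_{z\in\CX\nil(\Fq)}I_{\Bla}(z)I_{\Bet}(z)
 =|W_n|\iv\sum_{w\in W_n}\frac{\chi^{\Bla}(w)\chi^{\Bet}(w)}{\det(q-w)} ,
\end{equation*}
where the determinant is taken in the reflection representation. Throughout the
paper we put
$$t=q\iv .$$
If $w\in S_n$ has cycle type $\rho$, then [SS2, Remark 1.8, (4.2.2) and
Theorem 5.10] give
\begin{equation*}
\tag{1.2.2}
Q_w(x,0)=\prod_i(1+t^{\rho_i})\sum_{|\beta|=n}\chi^\beta(w)I_{(-;\beta)}(x,0).
\end{equation*}

\para
Symmetric functions have real coefficients, and we follow the notation of [M]. We
use plethystic brackets, with the rule $p_r[c(t)X]=c(t^r)p_r[X]$ for a rational
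function $c$. Put $\Exp[X]=\sum_{m\ge0}h_m[X]$.

For a nilpotent endomorphism $y$ of an $m$-dimensional space $M$ over $\Fq$, put
$$G_y[X]=\sum_{M_\bullet}\prod_{i\ge1}x_i^{\dim M_i/M_{i-1}},$$
where $0=M_0\subset M_1\subset\cdots$ runs over the chains of $y$-stable subspaces
with union $M$. It is classical that $G_y[X]=\sum_\alpha I_\alpha(y)s_\alpha[X]$.
Here $I_\alpha(y)=\wt K_{\alpha,\rho}(q)$ for $y$ of Jordan type $\rho$, and
$I_\alpha$ is the trace function of the multiplicity complex of $\chi^\alpha$ in
the Grothendieck--Springer sheaf of $\gl_m$. The $G_y$, for $y$ in the various
nilpotent classes, form a basis of the symmetric functions of degree $m$. Green's
orthogonality relations ([M, III.7]) read
\begin{equation*}
\tag{1.3.1}
|GL_m(\Fq)|\iv\sum_yG_y[X]G_y[Y]=h_m\bigl[tXY/(1-t)\bigr].
\end{equation*}
For $z=(x,v)\in\CX\nil(\Fq)$ we define
\begin{equation*}
\tag{1.3.2}
F_z[X,Y]=\sum_{v\in U\subset L}G_{x|U}[X]\,G_{x|(L/U)}[Y],
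\end{equation*}
where $L$ runs over the $x$-stable Lagrangian subspaces of $V$, and $U$ over the
$x$-stable subspaces of $L$ containing $v$. Note that
$F_{(x,0)}[X,Y]=F_{(x,0)}[X+Y,0]$. The next result shows that the coefficients of
$F_z$ span the space of invariant functions on $\CX\nil(\Fq)$.

\begin{prop}
We have
$\displaystyle F_z[X,Y]=\sum_{(\mu;\nu)\in\CP_{n,2}}
 I_{(\mu;\nu)}(z)\,s_\mu[X]\,s_\nu[X+(1+t)Y]$.
\end{prop}

\begin{proof}
For a partition $\alpha$ of $m$ and $\Bet\in\CP_{n-m,2}$, put
$$(I_\alpha*I_{\Bet})(x,v)=\sum_UI_\alpha(x|U)\,I_{\Bet}\bigl(x|(U^\perp/U),\,v+U\bigr),$$
where $U$ runs over the $x$-stable isotropic subspaces of dimension $m$ with
$v\in U^\perp$. We first show that
\begin{equation*}
\tag{1.4.1}
I_\alpha*I_{\Bet}=\sum_{\Bla}\bigl\langle
 \Ind_{S_m\times W_{n-m}}^{W_n}(\chi^\alpha\boxtimes\chi^{\Bet}),\chi^{\Bla}
 \bigr\rangle I_{\Bla}.
\end{equation*}
The map $\wt\CX\to\CX$ factors through the variety of triples $(x,v,U)$ as above
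(with $x$ arbitrary), by $U=U_m$. That variety maps to $\gl_m\times\CX'$ modulo
$GL_m\times Sp_{2n-2m}$, where $\CX'$ is the space $\CX$ in rank $n-m$. By base
change, $\mathcal K$ is obtained by pull-back and direct image from the product of
the Grothendieck--Springer sheaf of $\gl_m$ and the complex $\mathcal K'$ on
$\CX'$. Thus $S_m\times W_{n-m}$ acts on $\mathcal K$. Over $\CX_{\rm rs}$, the
group $S_m$ reorders the first $m$ eigenplanes, and $W_{n-m}$ acts through the last
$n-m$ as in 1.2. Hence this action is the restriction of the action of $W_n$, over
$\CX_{\rm rs}$ and therefore everywhere. We get (1.4.1) by taking the trace of
Frobenius on the multiplicity complex of $\chi^\alpha\boxtimes\chi^{\Bet}$.

For $m=n$, (1.4.1) says that $F_z[X,0]$ is the Frobenius characteristic of the class
function $w\mapsto Q_w(z)$ on $S_n$. So (1.2.2) gives
$$F_z[0,Y]=\sum_\beta I_{(-;\beta)}(z)\,s_\beta[(1+t)Y].$$
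(Both sides vanish if $v\ne0$.) We apply this to $U^\perp/U$ in (1.3.2), and find
$$F_z[X,Y]=\sum_{\alpha,\beta}(I_\alpha*I_{(-;\beta)})(z)\,s_\alpha[X]\,s_\beta[(1+t)Y].$$
For $\Bet=(-;\beta)$ and $\Bla=(\mu;\nu)$, the multiplicity in (1.4.1) is
$\sum_\gamma c^\alpha_{\mu\gamma}c^\nu_{\gamma\beta}$ in terms of
Littlewood--Richardson coefficients. Summing over $\alpha,\beta,\gamma$ gives the
proposition.
\end{proof}

\para
We put
$$A=X+Y,\qquad B=X+tY,\qquad F^\circ_z=F_z[(1-t)X,(1-t)Y].$$
The power sums $p_r[A],p_r[B]$ $(r\ge1)$ are algebraically independent. For an
invariant function $\vf$ on $\CX\nil(\Fq)$, we define
$$\ch(\vf)=|H(\Fq)|\iv\sum_z\vf(z)F^\circ_z .$$

\begin{prop}
We have $\ch(I_{(\mu;\nu)})=t^ns_\mu[B]\,s_\nu[A]$. In particular, $\ch$ is
injective.
\end{prop}

\begin{proof}
If $w\in W_n$ has cycles of lengths $r_i$ and signs $\ve_i$, then
$\det(q-w)=\prod_i(q^{r_i}-\ve_i)$, and the Frobenius formula for $W_n$ is
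$$\sum_{\mu,\nu}\chi^{(\mu;\nu)}(w)s_\mu[X']s_\nu[X'']
 =\prod_i\bigl(p_{r_i}[X']+\ve_ip_{r_i}[X'']\bigr).$$
Take $X'=(1-t)X$ and $X''=(1-t)(X+(1+t)Y)$. By Proposition 1.4 and (1.2.1),
$$\ch(I_{\Bla})=|W_n|\iv\sum_w\chi^{\Bla}(w)
  \prod_i\frac{p_{r_i}[X']+\ve_ip_{r_i}[X'']}{q^{r_i}-\ve_i}.$$
For either sign, the $i$-th factor equals $t^{r_i}(p_{r_i}[B]+\ve_ip_{r_i}[A])$. We
conclude by the Frobenius formula for the alphabets $B,A$.
\end{proof}

\section{A mass formula}

\para
Let $F=\Fq((\pi))$ and $\Fo=\Fq[[\pi]]$, with $\vol(\Fo)=1$. By (1.1.1), $Z_{\Bla}$
has no non-trivial character. So $\CO_{\Bla}$ has an $H$-invariant volume form over
$\Fq$, unique up to a scalar. Let $m_{\Bla}$ be the associated measure on
$\CO_{\Bla}(F)$. For $z\in\CX\nil(\Fq)$ we define
$$\Phi_{\Bla}(z)=q^{\dim\CO_{\Bla}}\,
 m_{\Bla}\{\,\xi\in\CO_{\Bla}(F)\cap\CX(\Fo)\mid \xi\equiv z \bmod \pi\,\}
 \in[0,\infty].$$
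Since $\CO_{\Bla}$ is smooth and open in its closure, we have

\par\medskip\noindent
(2.1.1) \ $\Phi_{\Bla}$ is supported on $\ol\CO_{\Bla}$, and equals $1$ on
$\CO_{\Bla}$.
\par\medskip

We regard a function $\vf$ on $\CX\nil(\Fq)$ as a function on $\CX(F)$, by
composing with the reduction map and extending by zero. The volume of $H(\Fo)$, for
an invariant form defined over $\Fq$, is $\kappa_n=\prod_{i=1}^n(1-t^{2i})$. Thus
\begin{equation*}
\tag{2.1.2}
\kappa_n\iv m_{\Bla}(\vf)=q^{n+2a(\Bla)}|H(\Fq)|\iv\sum_z\Phi_{\Bla}(z)\vf(z).
\end{equation*}
For $\vf=1$, this is at least $q^{\dim Z_{\Bla}}/|Z_{\Bla}(\Fq)|\ge1$.

\para
Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over
$\Fq$, and let $p_1,\dots,p_k\in C(\Fq)$ be distinct points. For a symplectic
bundle $E$ of rank $2n$ on $C$, a \emph{nilpotent section} is a pair
$\xi=(\phi,\sigma)$, where $\phi$ is a nilpotent self-adjoint endomorphism of $E$
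and $\sigma\in H^0(C,E)$. Its \emph{type} is the $\Bla\in\CP_{n,2}$ such that $\xi$
lies in $\CO_{\Bla}$ at the generic point. For invariant functions
$\vf_1,\dots,\vf_k$ on $\CX\nil(\Fq)$, put
$$M_{\Bla}(C;\vf_1,\dots,\vf_k)=\sum_E\frac1{|\Aut E|}
 \sum_{\xi\text{ of type }\Bla}\ \prod_{i=1}^k\vf_i(\xi(p_i)),$$
where $E$ runs over all isomorphism classes. For a closed point $p$ of $C$, let
$J_{\Bla,p}(\vf)$ be the quantity (2.1.2) formed over the residue field of $p$.

\begin{prop}
Assume that the $\vf_i$ are positive. Then we have, in $(0,\infty]$,
$$M_{\Bla}(C;\vf_1,\dots,\vf_k)=q^{(g-1)(n+2a(\Bla))}
 \prod_{i=1}^kJ_{\Bla,p_i}(\vf_i)\prod_{p\ne p_1,\dots,p_k}J_{\Bla,p}(1).$$
If this is finite for one choice of positive $\vf_i$, then every factor is finite,
and the formula holds for arbitrary $\vf_i$.
\end{prop}

\begin{proof}
Let $K$ be the function field of $C$, $\mathbb A$ its ring of ad\`eles, and
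$\mathbb O=\prod_p\Fo_p$. Write $Z=Z_{\Bla}$ and $\CO=\CO_{\Bla}$. For $Y=H,Z,\CO$,
the Tamagawa measure on $Y(\mathbb A)$ is $q^{(1-g)\dim Y}$ times the product of
the local measures attached to an invariant form over $\Fq$. No convergence factors
are needed, since $\vol Y(\Fo_p)=1+O(q^{-2\deg p})$ by (1.1.1). The Tamagawa number
of a symplectic group or of a split unipotent group is $1$ ([We]). Hence
$\vol(Z(K)\backslash Z(\mathbb A))=1$.

By 1.1, $H$ acts transitively on the points of $\CO$ over $K$ and over each
completion of $K$. It is also transitive on $\CO(\Fo_p)$, by smoothness. So
$\CO(\mathbb A)=H(\mathbb A)/Z(\mathbb A)$, and the three measures are compatible.

The groupoid of symplectic bundles is $H(K)\backslash H(\mathbb A)/H(\mathbb O)$.
Let $\vf=\prod_p\vf_p$, where $\vf_{p_i}=\vf_i$ and $\vf_p=1$ at the other points,
each regarded as a function supported on $\CX(\Fo_p)$. Then
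$$\vol H(\mathbb O)\cdot M_{\Bla}
 =\int_{H(K)\backslash H(\mathbb A)}\sum_{\xi\in\CO(K)}\vf(h\iv\xi)\,dh
 =\int_{\CO(\mathbb A)}\vf .$$
By monotone convergence, the last integral is $q^{(1-g)\dim\CO}$ times the product
of the local integrals. This gives the formula. The last assertion follows from
$J_{\Bla,p}(1)\ge1$ and from linearity in each $\vf_i$.
\end{proof}

\section{Orthogonality relations}

\para
In this section we take $C=\BP^1$, with the marked points $0$ and $\infty$. Let
$X^*,Y^*$ be a second pair of alphabets, and put $A^*=X^*+Y^*$, $B^*=X^*+tY^*$. The
following result takes the place of (1.2.1) for the functions $\Phi_{\Bla}$.

\begin{thm}[Orthogonality relations]
Let $E$ run over the symplectic bundles of all ranks on $\BP^1$, and $\xi$ over the
nilpotent sections. Then
$$\sum_E\frac1{|\Aut E|}\sum_\xi F_{\xi(0)}[X,Y]\,F_{\xi(\infty)}[X^*,Y^*]
 =\Exp\Bigl[\frac{t(1+t)}{(1-t)^2}\,(AA^*+BB^*)\Bigr].$$
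In particular, the coefficient of each monomial on the left is a convergent series.
\end{thm}

The proof occupies the rest of this section.

\para
It is enough to give each of the four alphabets $N$ variables, for arbitrary $N$.
Write $(u_1,\dots,u_{2N})=(x_1,\dots,x_N,y_1,\dots,y_N)$, and similarly $u_i^*$. A
\emph{flagged bundle} is a symplectic bundle $E$ with chains
$0=U_0\subset\dots\subset U_{2N}$ in the fibre at $0$ and
$0=U^*_0\subset\dots\subset U^*_{2N}$ in the fibre at $\infty$, both ending in a
Lagrangian subspace. Its weight is
$\prod_iu_i^{\dim U_i/U_{i-1}}(u_i^*)^{\dim U^*_i/U^*_{i-1}}$. The left hand side
of the theorem is the sum, over the isomorphism classes of flagged bundles, of
\begin{equation*}
\tag{3.3.1}
\text{weight}\times\frac{\sharp\{\phi\}\cdot\sharp\{\sigma\}}{|\Aut(E,U_\bullet,U^*_\bullet)|}.
\end{equation*}
Here $\phi$ is nilpotent, self-adjoint and preserves both chains, and $\sigma$
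satisfies $\sigma(0)\in U_N$ and $\sigma(\infty)\in U_N^*$.

Extend the chains by $U_{4N-i}=U_i^\perp$, and similarly at $\infty$. By the
Birkhoff decomposition, a vector bundle on $\BP^1$ with filtrations of two fibres
is a direct sum of filtered line bundles, and the multiplicities are unique. Let
$\CL(d,i,j)$ be the line bundle of degree $d$ whose filtrations jump at the step
$i$ at $0$ and at the step $j$ at $\infty$. Its dual is
$\CL(-d,4N+1-i,4N+1-j)$, so none of them is self-dual. Hence, as a filtered bundle,
\begin{equation*}
\tag{3.3.2}
E\simeq M\oplus M^\vee,\qquad
M=\bigoplus_{\tau}\CL(\tau)^{m_\tau},
\end{equation*}
where $\tau=(d,i,j)$ runs over $d\in\mathbf Z$, $1\le i\le2N$, $1\le j\le4N$.

Let $\CA$ be the algebra of filtered endomorphisms of $M\oplus M^\vee$, with
radical $J$, and let $\dagger$ be the adjoint for the standard symplectic form. Then
$\CA/J=\prod_\tau(\mathrm{Mat}_{m_\tau}\times\mathrm{Mat}_{m_\tau})$, and $\dagger$
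exchanges the two factors in each pair. Any other symplectic form compatible with
the filtrations is given by an invertible $c=c^\dagger\in\CA$. There is $b$ with
$c\equiv b^\dagger b\bmod J$, and a self-adjoint element of $1+J$ has a
self-adjoint square root since $q$ is odd. So all these forms are isometric. Thus
flagged bundles are classified by the finitely supported families $(m_\tau)$.

\para
We evaluate (3.3.1). Let $J^{\pm}$ be the $\pm1$-eigenspaces of $\dagger$ on $J$.
The automorphism group has order $|J^-|\prod_\tau|GL_{m_\tau}(\Fq)|$. An element of
$\CA$ is nilpotent if and only if it is so modulo $J$. Hence the number of $\phi$
is $|J^+|\prod_\tau q^{m_\tau(m_\tau-1)}$.

Decompose $\CA$ into the spaces of homomorphisms between the line summands in
(3.3.2). The involution $\dagger$ permutes these spaces. It preserves only the
spaces of maps from a summand to its dual partner, and it acts on them by $-1$. Its
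trace on $\CA/J$ is zero. Therefore
$$\dim J^--\dim J^+=\sum_\tau m_\tau e_\tau,\qquad
 e_\tau=\dim\Hom(\CL(\tau)^\vee,\CL(\tau))+\dim\Hom(\CL(\tau),\CL(\tau)^\vee).$$
The sections $\sigma$ form a space of dimension $\sum_\tau m_\tau f_\tau$, where
$f_\tau$ is the corresponding dimension for $\CL(\tau)\oplus\CL(\tau)^\vee$.

Put $\bar\jmath=\min(j,4N+1-j)$. The weight of $E$ is
$\prod_\tau(u_iu^*_{\bar\jmath})^{m_\tau}$. By Euler's identity
$$\sum_{m\ge0}\frac{q^{m(m-1)}}{|GL_m(\Fq)|}u^m=\prod_{r\ge1}(1-t^ru)\iv ,$$
the sum of (3.3.1) over all $(m_\tau)$ equals
\begin{equation*}
\tag{3.4.1}
\prod_\tau\prod_{r\ge1}\bigl(1-t^{r+e_\tau-f_\tau}u_iu^*_{\bar\jmath}\bigr)\iv
=\Exp\Bigl[\frac t{1-t}\sum_\tau t^{e_\tau-f_\tau}u_iu^*_{\bar\jmath}\Bigr].
\end{equation*}

\para
It remains to compute the sum in (3.4.1). Put $\ve=0$ if $i\le N$ and $\ve=1$
otherwise, and define $\ve^*$ in the same way from $\bar\jmath$. A filtered map
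$\CL(d',i',j')\to\CL(d,i,j)$ is a section of $\CO(d-d')$ which vanishes at $0$ if
$i>i'$ and at $\infty$ if $j>j'$. Writing $c_+=\max(c,0)$, we find
\begin{align*}
j\le2N:\quad&e_\tau=|2d+1|,&f_\tau&=(d+1-\ve-\ve^*)_++(-d-1)_+,\\
j>2N:\quad&e_\tau=|2d|,&f_\tau&=(d-\ve)_++(-d-\ve^*)_+.
\end{align*}
Put $S=t/(1-t)$. In the first case, the sum of $t^{e_\tau-f_\tau}$ over $d$ is
$1+2S$, $2S$ or $t+(1+t^2)S$, according as $\ve+\ve^*$ is $0$, $1$ or $2$. In the
second case it is $1+(t^\ve+t^{\ve^*})S$. Adding the two cases, we get
$(1+t)/(1-t)$ times $2$, $1+t$ or $1+t^2$ respectively. Hence
$$\sum_\tau t^{e_\tau-f_\tau}u_iu^*_{\bar\jmath}
 =\frac{1+t}{1-t}\Bigl(2XX^*+(1+t)(XY^*+YX^*)+(1+t^2)YY^*\Bigr).$$
The expression in parentheses is $AA^*+BB^*$. All the series above have
non-negative terms, so the rearrangements are valid. Theorem 3.2 is proved.

\section{Macdonald polynomials}

\para
Let $P_\mu[X]$ be the Macdonald polynomial with parameters $(q\iv,q^{-2})$. It is
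unchanged when both parameters are inverted, so it is the polynomial in (*). We
have $P_\mu=\sum_\alpha k_{\mu\alpha}s_\alpha$, where $k_{\mu\mu}=1$ and the other
terms have $\alpha<\mu$ in the dominance order. For a box $s=(i,j)$ of $\mu$, put
$$h(s)=(\mu_i-j)+2(\mu'_j-i)+2,\qquad
 c_\mu=\prod_{s\in\mu}(1-t^{h(s)}),\qquad c'_\mu=\prod_{s\in\mu}(1-t^{h(s)-1}).$$
By [M, VI, (4.13), (6.17), (6.19)], we have
\begin{gather*}
\tag{4.1.1}
\sum_\mu\frac{c_\mu}{c'_\mu}P_\mu[X]P_\mu[Y]=\Exp[(1+t)XY],\\
\tag{4.1.2}
P_\mu[1/(1-t^2)]=t^{2n(\mu)}/c_\mu .
\end{gather*}
For $\Bla=(\mu;\nu)$, put $P_{\Bla}=P_\mu[B]P_\nu[A]$. We can now prove the main
theorem.

\begin{thm}
Let $F=\Fq((\pi))$ with $q$ odd, and let $\Bla=(\mu;\nu)\in\CP_{n,2}$.
\begin{enumerate}
\item[(i)] The measure $m_{\Bla}$ is finite on every compact subset of $\CX(F)$.
\item[(ii)] We have
$\Phi_{\Bla}=q^{-a(\Bla)}\sum_{\alpha,\beta}k_{\mu\alpha}k_{\nu\beta}I_{(\alpha;\beta)}$.
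Equivalently,
\begin{equation*}
\tag{4.2.1}
\kappa_n\iv m_{\Bla}(F^\circ)=q^{a(\Bla)}P_\mu[B]\,P_\nu[A].
\end{equation*}
\end{enumerate}
\end{thm}

\begin{proof}
The coefficient of $x_1\cdots x_n$ in $F_z[X,Y]$ is $Q_1(z)\ge1$. By Theorem 3.2,
$M_{\Bla}(\BP^1;Q_1,Q_1)$ is finite. So Proposition 2.3 shows that $\Phi_{\Bla}$ is
finite, and that the product of the $J_{\Bla,p}(1)$ converges. The scalars preserve
$\CO_{\Bla}$, and multiply its invariant volume form by constants. Hence
$\pi^{-r}\CX(\Fo)$ has finite measure for every $r$. This proves (i).

In Theorem 3.2, take the terms of rank $2n$, multiply all four alphabets by $1-t$,
and group the sections by their type. By Proposition 2.3, (2.1.2) and (4.1.1), we
obtain
\begin{equation*}
\tag{4.2.2}
\sum_{\Bla\in\CP_{n,2}}\omega_{\Bla}\,\ch(\Phi_{\Bla})\otimes\ch(\Phi_{\Bla})
=t^n\sum_{(\mu;\nu)\in\CP_{n,2}}\frac{c_\mu c_\nu}{c'_\mu c'_\nu}\,
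 P_{(\mu;\nu)}\otimes P_{(\mu;\nu)}
\end{equation*}
with some positive numbers $\omega_{\Bla}$.

An orbit $\CO_{\Bet}$ in the boundary of $\CO_{\Bla}$ has $a(\Bet)>a(\Bla)$. So by
(2.1.1), $q^{a(\Bla)}\Phi_{\Bla}-I_{\Bla}$ is a linear combination of the
$I_{\Bet}$ with $a(\Bet)>a(\Bla)$. Since $\alpha<\mu$ implies $n(\alpha)>n(\mu)$,
the difference $P_{\Bla}-s_\mu[B]s_\nu[A]$ is a linear combination of the
$s_\alpha[B]s_\beta[A]$ with $a(\alpha;\beta)>a(\Bla)$. By Proposition 1.6, we can
therefore write
$$\ch(\Phi_{\Bla})=t^{n+a(\Bla)}\sum_{\Bet}N_{\Bla\Bet}P_{\Bet},$$
where the matrix $N$ is unitriangular for a total order refining the order by $a$.
Now (4.2.2) reads ${}^t\!ND_1N=D_2$, with invertible diagonal matrices $D_1,D_2$.
The matrix ${}^t\!ND_1=D_2N\iv$ is both upper and lower triangular, so $N=1$. Thus
$\ch(\Phi_{\Bla})=t^{n+a(\Bla)}P_{\Bla}$. The two formulas in (ii) follow from this
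by Proposition 1.6 and by (2.1.2) respectively.
\end{proof}

\begin{cor}
For $\Bla=(\mu;\nu)$ and $w\in W_n$, we have
\begin{gather*}
\tag{4.3.1}
\kappa_n\iv m_{\Bla}(Q_w)=\frac{q^{a(\Bla)}}{\det(1-tw)}
 \sum_{\alpha,\beta}k_{\mu\alpha}k_{\nu\beta}\,\chi^{(\alpha;\beta)}(w),\\
\tag{4.3.2}
m_{\Bla}(\CX(\Fo))=\kappa_n/(c_\mu c_\nu).
\end{gather*}
\end{cor}

\begin{proof}
By (1.2.1), $|H(\Fq)|\iv\sum_zI_{\Bet}(z)Q_w(z)=\chi^{\Bet}(w)/\det(q-w)$. So
(4.3.1) follows from (2.1.2) and the theorem. Next, specialize $X=1/(1-t)$ and
$Y=-1/(1-t^2)$. By Proposition 1.4, $F_z^\circ$ becomes $I_{((n);-)}(z)=1$, while
$B=1/(1-t^2)$ and $A=t/(1-t^2)$. By (4.1.2), the right hand side of (4.2.1) becomes
$1/(c_\mu c_\nu)$.
\end{proof}

\begin{cor}[Mass formula]
Let $C,p_1,\dots,p_k$ be as in 2.2, and let $\zeta_C$ be the zeta function of $C$.
Let $F_i^\circ$ denote $F^\circ$ in the alphabets $X_i,Y_i$, with the corresponding
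$A_i,B_i$. Then for $\Bla=(\mu;\nu)$,
\begin{equation*}
\begin{split}
M_{\Bla}(C;F_1^\circ,\dots,F_k^\circ)
 ={}&q^{(g-1)(n+2a(\Bla))}\prod_{s\in\mu}\zeta_C(h(s))\prod_{s\in\nu}\zeta_C(h(s))\\
 &\times\prod_{i=1}^kq^{a(\Bla)}c_\mu c_\nu\,P_\mu[B_i]\,P_\nu[A_i].
\end{split}
\end{equation*}
\end{cor}

\begin{proof}
Insert (4.2.1) and (4.3.2) in Proposition 2.3. At a closed point of degree $d$, we
use (4.3.2) over $\mathbf F_{q^d}$.
\end{proof}

\named{Remarks}
(i) For $\Bla=(-;(1^n))$ and $k=0$, Corollary 4.4 is Siegel's formula
$q^{(g-1)\dim H}\zeta_C(2)\zeta_C(4)\cdots\zeta_C(2n)$ for the mass of the
symplectic bundles.

(ii) Let $n=2$ and $\Bla=(-;(2))$. Then $\ol\CO_{\Bla}$ is the cone over a smooth
quadric of dimension $3$, and $k_{(2),(1,1)}=q/(q^2+q+1)$. The theorem gives
$$\Phi_{\Bla}(0)=1+\frac{q^3}{q^2+q+1}=\frac{q^4-1}{q^3-1}.$$
One finds the same value directly by blowing up the vertex, whose discrepancy
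is $2$.

\section{Regular semisimple orbits}

\para
In this section $F$ is any non-archimedean local field with ring of integers $\Fo$
and residue field $\Fq$, $q$ odd. We define $V,H,\Fp,\CX$ over $\Fo$. Haar measures
on vector spaces, on $GL_m(F)$ and on $H(\Fo)$ give volume $1$ to the integral
points.

For $(x,v)\in\CX$, we have $\langle x^iv,x^jv\rangle=\langle v,x^{i+j}v\rangle=0$.
So the vectors $x^iv$ span an isotropic subspace, and the minimal polynomial of $x$
has degree at most $n$. The characteristic polynomial of $x$ is the square of a
monic polynomial $\Pf_x$ of degree $n$. For a monic separable $f\in F[T]$ of degree
$n$, put $\CO_f=\{x\in\Fp(F)\mid\Pf_x=f\}$. If $x\in\CO_f$, then $V(F)$ is free of
rank $2$ over $E_f=F[T]/(f)$, and the symplectic form is the trace of an
$E_f$-bilinear alternating form. Hence $\CO_f$ is a single closed $H(F)$-orbit,
with stabilizer $SL_2(E_f)$. The map $x\mapsto\Pf_x$ is submersive along $\CO_f$,
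as one sees by varying $x$ in $F[x]$. Let $m_f$ be the measure on $\CO_f$ which is
the quotient of the Haar measures on $\Fp(F)$ and on the space $F^n$ of monic
polynomials.

The $H(F)$-orbits in $\CO_f\times V(F)$ correspond to the factorizations $f=f_1f_2$
into monic polynomials, where $f_1$ generates the annihilator of $v$. We denote
them by $\CO_{f_1;f_2}$.

\para
Let $W$ be the standard isotropic submodule of $V$ of rank $m$, and $P\subset H$
its stabilizer. Let $\Fp'$ be the space $\Fp$ for $W^\perp/W$. Put
$$\FQ=\{(x,v)\in\CX\mid xW\subset W,\ v\in W\}.$$
There is a natural surjection $\FQ\to\gl_m\times W\times\Fp'$, whose kernel we
denote by $\Fn$. For $\vf\in C_c^\infty(\CX(F))$, define
$$\vf^\flat(y,w,x')=\int_{H(\Fo)}\int_{\Fn(F)}\vf(h(\xi+b))\,db\,dh,$$
where $\xi\in\FQ(F)$ is any lift of $(y,w,x')$. If $m=n$ we omit $x'$.

For a monic polynomial $f$ of degree $m$, let $y_f$ be the matrix of multiplication
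by $T$ on $F[T]/(f)$ in the basis $1,T,\dots,T^{m-1}$, and let $e$ be the first
basis vector. If $f\in\Fo[T]$ is separable, put $R_f=\Fo[T]/(f)$. Let $\mathbf 1$
be the characteristic function of the integral points of $\gl_m\times W$. Putting
$M=g\iv\Fo^m$, we have
\begin{equation*}
\tag{5.2.1}
\int_{GL_m(F)}\mathbf 1(gy_fg\iv,ge)\,|\det g|^s\,dg
 =\sum_{M\supset R_f}[M:R_f]^{-s}=\zeta_{R_f}(s).
\end{equation*}
Here $M$ runs over the fractional ideals containing $R_f$, and
$\zeta_{R_f}(s)=\sum_I[R_f:I]^{-s}$ is the sum over the ideals of finite index. The
second equality follows by duality, since $R_f$ is Gorenstein. The series converges
for $s>0$ (see [Y]).

\begin{thm}
Let $f$ be monic and separable of degree $n$, and take $m=n$. Then for any
$\vf\in C_c^\infty(\CX(F))$,
$$\int_{\CO_f}\int_{V(F)}\vf(x,v)\,dv\,dm_f(x)
 =\kappa_n\int_{GL_n(F)}\vf^\flat(gy_fg\iv,ge)\,|\det g|^2\,dg .$$
\end{thm}

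\begin{proof}
Put $\delta(y,w)=\det(w,yw,\dots,y^{n-1}w)$. The map $(g,f)\mapsto(gy_fg\iv,ge)$ is
an isomorphism from $GL_n\times\BA^n$ onto the open set $\delta\ne0$ of
$\gl_n\times W$, and $\delta$ corresponds to $\det g$. Any invertible function on
$GL_n\times\BA^n$ is a constant times a power of $\det g$. The form $dy\,dw$ is
multiplied by $\det$ under $GL_n$. So it corresponds to a constant times
$\det g\cdot dg\,df$.

Let $\CX^0\subset\CX$ be the open set where $v,xv,\dots,x^{n-1}v$ are linearly
independent. On $\CX^0$ these vectors span the unique $x$-stable Lagrangian
subspace containing $v$. So $H\times^P\FQ\to\CX$ is an isomorphism over $\CX^0$,
and the inverse image of $\CX^0$ is defined by $\delta\ne0$. At a point of $\FQ$
over $(y,w)$, its Jacobian is the determinant of the map
$\Lie H/\Lie P\to\CX/\FQ$. In matrices, this map is
$$c\longmapsto(cy-{}^ty\,c,\ cw),$$
from symmetric matrices to pairs of a skew matrix and a vector. Its determinant is
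homogeneous of degree $n$ in $w$, and does not vanish where $\delta\ne0$. Hence it
is a constant times $\delta$.

We have $H(F)=H(\Fo)P(F)$, and $H(\Fo)$ preserves the Haar measure of $\CX(F)$.
Thus on $\CX^0(F)$, this measure is the image of
$C\,|\det g|^2\,dh\,db\,dg\,df$, for a constant $C>0$. The maps above are compatible
with the projections to $f$, so the same relation holds between the quotient
measures on each fibre. The complement of $\CX^0$ has measure zero in
$\CO_f\times V(F)$. This proves the formula with $C$, which does not depend on $f$,
in place of $\kappa_n$.

To find $C$, take $f\in\Fo[T]$ irreducible modulo the maximal ideal, and let $\vf$
be the characteristic function of $\CX(\Fo)$. The fibre $\Pf_x=f$ is smooth over
$\Fo$, of dimension $2n^2-2n$, and has $|H(\Fq)|/|SL_2(\mathbf F_{q^n})|$ points
over $\Fq$. So the left hand side is $\kappa_n/(1-t^{2n})$. By (5.2.1), the
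integral on the right is $1/(1-t^{2n})$. Hence $C=\kappa_n$.
\end{proof}

\para
Now let $f=f_1f_2$ be separable, with $m=\deg f_1$ arbitrary. We define
\begin{equation*}
\tag{5.4.1}
m_{f_1;f_2}(\vf)=\frac{\kappa_n}{\kappa_{n-m}}\int_{GL_m(F)}\int_{\CO_{f_2}}
 \vf^\flat(gy_{f_1}g\iv,ge,x')\,|\det g|^2\,dm_{f_2}(x')\,dg .
\end{equation*}
The integral converges, by Theorem 5.3 in rank $m$ and since $\CO_{f_2}$ is closed.
It defines a measure carried by the orbit $\CO_{f_1;f_2}$. This measure is
$H(F)$-invariant. Indeed, $\Fn$ is an extension of $W\otimes(W^\perp/W)$ by
$\Lambda^2W$. So an element $p\in P(F)$ multiplies the measure
$|\det g|^2\,dg\,dm_{f_2}\,db$ on $\FQ(F)$ by $|\det(p|W)|$ to the power
$2+2(n-m)+(m-1)=2n-m+1$. This is the modulus character of $P$, so the average over
$H(\Fo)$ is invariant.

Thus (5.4.1) is the orbital integral over $\CO_{f_1;f_2}$. It is normalized so that
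$m_{1;f}=m_f\times\delta_0$ and, by Theorem 5.3, $m_{f;1}=m_f\times dv$.

\begin{cor}
If $f_1,f_2\in\Fo[T]$, then
$m_{f_1;f_2}(\CX(\Fo))=\kappa_n\,\zeta_{R_{f_1}}(2)\,\zeta_{R_{f_2}}(2)$.
\end{cor}

\begin{proof}
By Theorem 5.3 and (5.2.1), $m_{f_2}(\Fp'(\Fo))=\kappa_{n-m}\zeta_{R_{f_2}}(2)$.
Insert this in (5.4.1), and use (5.2.1) again.
\end{proof}

\section{Shalika germs}

\para
We first compute $\vf^\flat$ for $\vf=F^\circ$. Keep the notation of 5.2, over
$\Fq$. For nilpotent $y$ and $x'$, let $F^\flat_{(y,w,x')}$ be the average of
$F^\circ_z$ over the points $z\in\FQ(\Fq)$ above $(y,w,x')$. We write
$F^\flat_{(y,w)}$ for the same average taken in rank $m$, where $W$ is Lagrangian.

\begin{lem}
We have
$$F^\flat_{(y,w,x')}=F^\flat_{(y,w)}\,F^\circ_{(x',0)},\qquad
 F^\flat_{(y,0)}=q^m\,G_y[(1-t^2)A].$$
\end{lem}

\begin{proof}
Let $\psi$ be an invariant function on the pairs $(y,w)$ of rank $m$ with $y$
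nilpotent. Let $\vf$ be an invariant function on $\Fp'\nil(\Fq)$, which we also
regard as a function supported on $v=0$. Put
$$(\psi\circledast\vf)(x,v)=\sum_U\psi(x|U,v)\,\vf\bigl(x|(U^\perp/U)\bigr),$$
where $U$ runs over the $x$-stable isotropic subspaces of dimension $m$ containing
$v$. When $n=m$ we write $\psi\circledast1$. The unipotent radical of $P$ has
dimension $\dim\Fn+m$. Hence
\begin{equation*}
\tag{6.2.1}
\ch(\psi\circledast\vf)=\frac{t^m}{|GL_m(\Fq)|\,|Sp_{2n-2m}(\Fq)|}
 \sum_{y,w,x'}\psi(y,w)\,\vf(x')\,F^\flat_{(y,w,x')} .
\end{equation*}
So the first formula is equivalent to the identity
\begin{equation*}
\tag{6.2.2}
\ch(\psi\circledast\vf)=\ch(\psi\circledast1)\ch(\vf)\qquad\text{for all }\psi,\vf.
\end{equation*}

Let $X^*,Y^*,Z^*$ be auxiliary alphabets, and put
$\Psi_{(y,w)}=\sum_UG_{y|U}[X^*]\,G_{y|(W/U)}[Y^*]$, where $U$ runs over the
$y$-stable subspaces containing $w$. By (1.3.2),
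$$\Psi\circledast1=F[X^*,Y^*],\qquad
 \sum_m\Psi\circledast F[0,Z^*]=F[X^*,Y^*+Z^*].$$
By Propositions 1.4 and 1.6, summing over all ranks, we have
\begin{equation*}
\tag{6.2.3}
\ch(F[X^*,Y^*])=\Exp\bigl[t(A+B)X^*+t(1+t)AY^*\bigr].
\end{equation*}
It follows that (6.2.2) holds when $\psi$ is a coefficient of $\Psi$ and $\vf$ is a
coefficient of $F[0,Z^*]$. The latter coefficients span the space of all $\vf$, by
Proposition 1.4. The former span a space of dimension at least $|\CP_{m,2}|$,
because the coefficients of $\Psi\circledast1$ do. This is the number of orbits of
pairs $(y,w)$ ([AH, Section 2]), so they span the space of all $\psi$. This proves
(6.2.2).

Now take $n=m$ and $X^*=0$. Then (6.2.1) and (6.2.3) give
$$|GL_m(\Fq)|\iv\sum_yG_y[Y^*]\,F^\flat_{(y,0)}=h_m[(1+t)AY^*].$$
Comparing this with (1.3.1), we obtain the second formula.
\end{proof}

\para
Let $f\in\Fo[T]$ be monic and separable of degree $m$, with $f\equiv T^m$ modulo
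the maximal ideal $(\pi)$. For a fractional ideal $M$ of $R_f$, let $y(M)$ be the
nilpotent endomorphism $T$ of $M/\pi M$. We define a symmetric function $\CZ_f$ and
real numbers $\Gamma_\mu(f)$ by
\begin{equation*}
\tag{6.3.1}
\CZ_f[X]=\sum_{M\supset R_f}\frac{G_{y(M)}[(1-t^2)X]}{[M:R_f]^2}
 =\sum_{|\mu|=m}\Gamma_\mu(f)\,q^{2n(\mu)}P_\mu[X].
\end{equation*}

\begin{thm}
Let $F=\Fq((\pi))$ with $q$ odd. Let $f_1,f_2\in\Fo[T]$ be monic, of degrees $m$
and $n-m$, with $f_1f_2$ separable and $f_1f_2\equiv T^n\bmod\pi$. Consider the
formula
\begin{equation*}
\tag{6.4.1}
m_{f_1;f_2}(\vf)=\sum_{|\mu|=m,\ |\nu|=n-m}
 \Gamma_\mu(f_1)\,\Gamma_\nu(f_2)\,m_{(\mu;\nu)}(\vf).
\end{equation*}
\begin{enumerate}
\item[(i)] If $\vf$ is an invariant function on $\CX\nil(\Fq)$, then (6.4.1) holds
for all such $f_1,f_2$.
\item[(ii)] For any $\vf\in C_c^\infty(\CX(F))$, (6.4.1) holds whenever $f_1f_2$ is
sufficiently close to $T^n$.
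\end{enumerate}
\end{thm}

\begin{proof}
For (i), it is enough to take $\vf=F^\circ$. Let $f$ be as in 6.3, of degree $r$.
We apply Theorem 5.3 in rank $r$ to the function $(x,v)\mapsto F^\circ_{(x,0)}$. By
the second formula of Lemma 6.2, we get
\begin{equation*}
\tag{6.4.2}
\kappa_r\iv m_{1;f}(F^\circ)=q^r\CZ_f[A].
\end{equation*}
A subspace $U$ contains $q^{\dim U}$ vectors. So by (1.3.2), the average of
$F_{(x,v)}[X,Y]$ over $v\in V(\Fq)$ is
$q^{-2r}F_{(x,0)}[qX+Y,0]=t^rF_{(x,0)}[B,0]$. Since $m_{f;1}=m_f\times dv$, it
follows from (6.4.2) that
\begin{equation*}
\tag{6.4.3}
\kappa_r\iv m_{f;1}(F^\circ)=\CZ_f[B].
\end{equation*}
By the first formula of Lemma 6.2, the integral (5.4.1) for $\vf=F^\circ$ is a
product of two integrals. They are evaluated by (6.4.3) for $f_1$ and by (6.4.2)
for $f_2$. Hence
$$\kappa_n\iv m_{f_1;f_2}(F^\circ)=q^{n-m}\CZ_{f_1}[B]\,\CZ_{f_2}[A]
 =\sum_{\mu,\nu}\Gamma_\mu(f_1)\Gamma_\nu(f_2)\,q^{a(\mu;\nu)}P_\mu[B]P_\nu[A].$$
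Now (i) follows from (4.2.1).

We deduce (ii) by Shalika's argument. By (2.1.1) and (2.1.2), the $m_{\Bla}$ form a
basis of the dual of the space of invariant functions on $\CX\nil(\Fq)$. Subtracting
such a function from $\vf$ and using (i), we may assume that $m_{\Bla}(\vf)=0$ for
all $\Bla$. The space $\CX\nil(F)$ is a union of $|\CP_{n,2}|$ locally closed
orbits, and each of them carries at most one invariant distribution up to a scalar
([BZ, \S1]). Hence the $m_{\Bla}$ span the space of invariant distributions on
$\CX\nil(F)$. So the restriction of $\vf$ to $\CX\nil(F)$ is a finite sum
$\sum_i(\psi_i-h_i\psi_i)$, with $h_i\in H(F)$ and
$\psi_i\in C_c^\infty(\CX\nil(F))$.

Extend the $\psi_i$ to elements of $C_c^\infty(\CX(F))$. The function
$\vf-\sum_i(\psi_i-h_i\psi_i)$ has the same orbital integrals as $\vf$, and its
support is a compact set disjoint from $\CX\nil(F)$. The image of this set under
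$(x,v)\mapsto\Pf_x$ avoids a neighbourhood of $T^n$. For $f_1f_2$ in that
neighbourhood, both sides of (6.4.1) vanish.
\end{proof}

\named{Example}
Let $f=T(T-\pi)$. The non-principal fractional ideals containing $R_f$ contribute
$t^2/(1-t^2)^2$ to $\zeta_{R_f}(2)$, and they have $y(M)=0$. The principal ones
contribute $(1-2t^2+t^3)/(1-t^2)^2$, and they have $y(M)\ne0$. Then (6.3.1) gives
$$\Gamma_{(2)}(f)=1,\qquad\Gamma_{(1,1)}(f)=\frac{t^5(1+t^2)}{1+t+t^2}.$$

\end{document}
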